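\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Result}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Severi's theorem from a single axiom\\[1mm]
\large Le th\'eor\`eme de Severi \`a partir d'un seul axiome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a set of points in a projective space over $\F_q$, any two of which lie on a rational curve of degree at most $d$ inside $X$. We show that if $|X|\le (q/d)^{n+1}/(n+1)!$, then $X$ has rank at most $\binom{n+d}{d}$, with equality only for the $d$-uple Veronese variety. We obtain the analogous statement for the four Severi varieties and their forms. Thus, over large finite fields, two of the three Mazzocca--Melone axioms can be replaced by a rough bound on the number of points. Both results hold over infinite fields, with dimension in place of cardinality.

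\medskip\noindent\textbf{R\'esum\'e.}
Sur un grand corps fini, le premier axiome de Mazzocca et Melone, joint \`a des bornes sur le rang et sur le nombre de points, suffit \`a caract\'eriser les vari\'et\'es de Veronese de tout degr\'e et les vari\'et\'es de Severi.
\end{abstract}

\section{Introduction}

Severi's theorem of 1901 \cite{Severi} singles out the complex Veronese surface by a projection property. Zak \cite{Zak} found its three analogues in higher dimension, and the four are now called the Severi varieties.

The versions of these results in incidence geometry rest on three axioms, which Mazzocca and Melone \cite{MM} introduced for the finite Veronese surface. The first asks that any two points of a set lie on a conic of the set. The second controls how the planes of two conics meet, and the third controls the tangent lines at a point. With quadrics in place of conics, these axioms characterize the Severi varieties and their forms over all fields, by work of Schillewaert and Van Maldeghem \cite{SVM} and their papers with Krauss \cite{KSVM} and De Schepper \cite{DSVM}. With rational normal curves of degree $d$, Schillewaert and Struyve \cite{SS} showed that they characterize the $d$-uple Veronese varieties, if the field and the ambient space are large enough.

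We show that in these extremal situations the first axiom suffices, provided the set is not too large. We assume nothing about tangents or intersections, and the curve through two points need not be unique. Over a finite field, the set is not assumed to be algebraic in any sense.

For complex algebraic varieties, Main Result~\ref{main1} below is a theorem of Bompiani \cite{Bompiani}; see also \cite{PT}. We use his bound by osculating spaces. To apply it to a bare finite set we use the polynomial method of Dvir \cite{Dvir}, in the form developed for the joints problem \cite{GK,KSS,Quilodran}. For Main Result~\ref{main2} we also use tangential projections and second fundamental forms, as was done for complex manifolds in \cite{Zak,Landsberg,Russo}.

\subsection{Definitions}\label{sec:defs}

Let $V$ be a finite-dimensional vector space over a field $\K$. Throughout, $X$ is a set of at least two $\K$-points of $\mP(V)$ which spans $\mP(V)$. We use the same letter for a point and for a vector representing it.

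A \emph{$d$-curve} of $X$ is a morphism $\gamma:\mP^1\to\mP(V)$, given by binary forms over $\K$ of a common degree at most $d$, such that $\gamma(\mP^1(\K))\subset X$. It \emph{passes through} the points of $\gamma(\mP^1(\K))$. A rational normal curve of degree at most $d$ inside $X$ is an example. We call $X$ \emph{$d$-connected} if it satisfies the following axiom.
\begin{itemize}
\item[(C)] Through any two points of $X$ passes a $d$-curve of $X$.
\end{itemize}

A quadratic form is \emph{non-degenerate} if, over the algebraic closure $\overline\K$, the radical of its polar form contains no non-zero isotropic vector. For $\delta\geq1$, a \emph{$\delta$-quadric} is the smooth quadric $Q$ defined by a non-degenerate isotropic form on a subspace of $V$ of dimension $\delta+2$. Two points of that subspace are \emph{conjugate} if they are orthogonal for the polar form. We call $Q$ a $\delta$-quadric \emph{of $X$} if $Q(\K)\subset X$. The corresponding axiom is the following.
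\begin{itemize}
\item[(Q)] Any two points of $X$ lie on a $\delta$-quadric of $X$.
\end{itemize}

Finally, a set $Z$ of $\K$-points of a projective space is \emph{$n$-small} (with respect to $d$) if
\begin{itemize}
\item $\K=\F_q$ and $|Z|\le (q/d)^{n+1}/(n+1)!$, or
\item $\K$ is infinite and the Zariski closure of $Z$ has dimension at most $n$.
\end{itemize}
In connection with (Q) we always take $d=2$.

\subsection{The classical varieties satisfy the axioms}\label{sec:examples}

Let $\phi_{n,d}$ be the embedding of $\mP^n$ by all monomials of degree $d$, and put $\cV_{n,d}=\phi_{n,d}(\mP^n(\K))$. The images of the lines show that $\cV_{n,d}$ is $d$-connected. Over $\F_q$ it has fewer than $2q^n$ points, so it is $n$-small once $q\ge 2(n+1)!\,d^{n+1}$.

Let $\A$ be a composition algebra over $\K$, with norm $N$ and dimension $\delta$. By this we mean $\K$ itself or a quadratic \'etale, quaternion or octonion algebra. The \emph{Severi variety} $\cS(\A)\subset\mP^{3\delta+2}$ is the closed subvariety of Hermitian $3\times3$ matrices of rank one over $\A$. We use two standard facts; see \cite{SVM,KSVM,DSVM}.
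\begin{itemize}
\item[(S1)] In suitable coordinates, the points of $\cS(\A)$ with first coordinate $1$ are the points $(1,a,b,N(a),N(b),\bar ab)$.
\item[(S2)] There is a family $\Xi$ of projective $(\delta+1)$-spaces, each meeting $\cS(\A)(\K)$ in the $\K$-points of a $\delta$-quadric. Any two points of $\cS(\A)(\K)$ lie in a member of $\Xi$, and distinct members meet inside $\cS(\A)(\K)$.
\end{itemize}
So $\cS(\A)(\K)$ satisfies (Q). It is $2\delta$-small if $\K$ is infinite or large enough. Over a finite field these sets are the quadric Veronese surface, the Hermitian Veronese variety and the Segre variety in $\mP^8$, the line Grassmannian in $\mP^{14}$, and the variety of type $\mathsf{E}_6$ in $\mP^{26}$.

\section{Statement of the main results}

Let $n,d\geq2$ and put $M=\binom{n+d}{d}$. We first note that (C) forces a finite set to be algebraic.

\begin{prop}\label{prop:alg}
Let $\K=\F_q$, and let $X$ be $d$-connected and $n$-small. Then $X$ lies on an absolutely irreducible variety over $\F_q$ of dimension at most $n$, whose degree is bounded in terms of $n$ and $d$. In particular $|X|\le q^n+O_{n,d}(q^{n-1/2})$.
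\end{prop}

So the sizes of $d$-connected sets have gaps: none lies between $(1+o(1))q^n$ and a constant times $q^{n+1}$. The next two results determine the extremal sets.

\begin{main}\label{main1}
Let $\K$ be any field, and let $X$ be $d$-connected and $n$-small. Then $\dim V\le M$. If $\dim V=M$, then $X$ is projectively equivalent to $\cV_{n,d}$.
\end{main}

\begin{main}\label{main2}
Let $\K$ be any field, and let $X$ satisfy {\rm(Q)} and be $2\delta$-small. Then $\dim V\le3\delta+3$. If $\dim V=3\delta+3$, then $\delta\in\{1,2,4,8\}$ and $X$ is projectively equivalent to $\cS(\A)(\K)$ for a composition algebra $\A$ of dimension $\delta$.
\end{main}

\begin{cor}
Let $q\geq2(n+1)!\,d^{n+1}$. Consider a linear space with at most $(q^{n+1}-1)/(q-1)$ points, embedded in a projective space over $\F_q$ so that its lines are rational normal curves of degree $d$. Then it has rank at most $M$. If its rank is $M$, then it is $\mP^n(\F_q)$ in its Veronese embedding.
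\end{cor}

\begin{remark}
The exponent $n+1$ in the definition of smallness is optimal, and the constant cannot be raised above $1/d$. Indeed, let $d$ divide $q-1$, and let $X$ be the image of $\mP^{n+1}(\F_q)$ under $(x,y)\mapsto(\phi_{n,d}(x),y^d)$. Then $X$ is $d$-connected, has rank $M+1$, and has $q^{n+1}/d+O(q^n)$ points. We do not know the best constant.
\end{remark}

\begin{remark}
The inequalities hold for every $q$, but the classical varieties are small only for large $q$. Hence our results do not replace those of \cite{SS,DSVM} over small fields.
\end{remark}

\section{Basic properties of $d$-connected sets}\label{sec:basic}

In this section $X$ is $d$-connected. Put $k=\lfloor q/d\rfloor$ if $\K=\F_q$, and $k=\infty$ otherwise. If $X$ is $n$-small, then $k\ge2$, because $2(n+1)!\geq2^{n+1}$.

Let $I$ be the ideal generated by the forms of degree at most $k$ that vanish on $X$, and let $Y\subset\mP(V)$ be the scheme it defines. For $x\in X$, let $T_x\subset V$ be the common kernel of the differentials at $x$ of the elements of $I$. Let $(\cO_x,\fm_x)$ be the local ring of $Y$ at $x$, and put $U_x=\fm_x/\fm_x^2$. Then $\dim U_x=\dim T_x-1$.

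\begin{lemma}\label{lem:domain}
Every $d$-curve of $X$ factors through $Y$. If $f$ and $g$ are forms over $\overline\K$ with $\deg f+\deg g\le k$ and $fg$ vanishes on $X$, then $f$ or $g$ vanishes on $X$.
\end{lemma}

\begin{proof}
Let a form of degree at most $k$ vanish on $X$. Its pull-back to a $d$-curve vanishes on $\mP^1(\K)$, and has degree at most $q$ if $\K=\F_q$. So the pull-back is zero, which proves the first claim. Now suppose that $f(x)\neq0$ and $g(y)\neq0$ with $x,y\in X$. Then $f$ and $g$ have non-zero pull-backs to a $d$-curve through $x$ and $y$. So does $fg$, which therefore does not vanish on $X$.
\end{proof}

The next lemma takes the place of the tangent axiom. We need it for projections of $X$ as well. Let $\pi:V\to V'$ be a surjective linear map with $V'\neq0$, and let $X'\subset\mP(V')$ be the image of the points of $X$ outside $\ker\pi$. Let $Y'\subset \mP(V')$ be defined by the forms of degree at most $k$ that vanish on $X'$, and define its tangent spaces $T'_w\subset V'$ as above.

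\begin{lemma}\label{lem:good}
Suppose that $X'$ is $m$-small, and let $h$ be a non-zero linear form on $V'$. Then some $w\in X'$ satisfies $h(w)\ne0$ and $\dim T'_w\le m+1$.
\end{lemma}

\begin{proof}
Since $X$ spans, $h$ does not vanish on $X'$. If $\K$ is infinite, then $Y'$ is the Zariski closure of $X'$. It is geometrically reduced, being the closure of a set of $\K$-points. So its smooth locus is open and dense, and contains a point of $X'$ with $h\neq0$.

Let $\K=\F_q$, and suppose that $\dim T'_w\geq m+2$ for all $w\in X'$ with $h(w)\neq0$. These spaces are finite in number. Hence there are linear forms $z_0,\dots,z_{m+1}$ over $\overline\K$ which are linearly independent on each of them. We have
\[
\binom{k+m+1}{m+1}>\frac{(q/d)^{m+1}}{(m+1)!}\geq|X'|.
\]
So there is a non-zero form $g$ of degree at most $k$ such that $g(z_0,\dots,z_{m+1})$ vanishes on $X'$. Take $g$ of least degree.

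The form $g(z)$ lies in the ideal of $Y'$ over $\overline\K$. Hence its differential $\sum_i(\partial_ig)(z(w))\,z_i$ at $w\in X'$ vanishes on $T'_w$. If $h(w)\neq0$, it follows that $(\partial_ig)(z(w))=0$ for all $i$. So $h\cdot(\partial_ig)(z)$, pulled back to $V$, vanishes on $X$. By Lemma~\ref{lem:domain}, $(\partial_ig)(z)$ vanishes on $X'$, and by minimality $\partial_ig=0$ for all $i$. As $g$ is not constant, it is the $p$-th power of a form of smaller degree, where $p$ is the characteristic. This contradicts the choice of $g$.
\end{proof}

Assume from now on that $X$ is $n$-small. Call $x\in X$ \emph{good} if $\dim U_x\le n$. By Lemma~\ref{lem:good} with $V'=V$, there is a good point outside any given hyperplane.

For $x\in X$, choose a linear form $s_x$ with $s_x(x)=1$. We say that a form $f$ has \emph{order at least $i$} at $x$ if $f/s_x^{\deg f}\in\fm_x^i$.

\begin{lemma}\label{lem:osc}
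A form of degree $j$ with order at least $jd+1$ at a point $x\in X$ vanishes on every $d$-curve through $x$, and hence on $X$. Consequently the forms of degree $j$, taken modulo those vanishing on $X$, form a space of dimension at most $\binom{jd+n}{n}$.
\end{lemma}

\begin{proof}
The pull-back of such a form to a $d$-curve through $x$ has degree at most $jd$ and a zero of order at least $jd+1$. So it is zero. For the second claim take $x$ good. Then $\dim\cO_x/\fm_x^{jd+1}\le\binom{jd+n}{n}$.
\end{proof}

\begin{cor}\label{cor:bound}
We have $\dim V\le M$.
\end{cor}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Put $D=(n+1)d^n$. Then
\[
\binom{Dd+n}{n}\le d^n\binom{D+n}{n}<\binom{D+n+1}{n+1}.
\]
By Lemma~\ref{lem:osc}, any $n+2$ linear forms satisfy a relation of degree $D$ on $X$. So the proof of Lemma~\ref{lem:good}, for $V'=V$ and $m=n$, works with $k$ replaced by $\min(k,D)$.

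Put $c=\dim V-1-n$. If $c\le0$, take the variety $\mP(V)$. Otherwise we obtain a point $x\in X$ and $c$ forms over $\F_q$ of degree at most $D$, which vanish on $X$ and have independent differentials at $x$. Their zero scheme is smooth of dimension $n$ at $x$. Its component through $x$ is absolutely irreducible, and has degree at most $D^c\le D^M$. This component contains all $d$-curves through $x$, so it contains $X$. The last claim is the Lang--Weil estimate \cite{LW}.
\end{proof}

\section{Proof of Main Result \ref{main1}}

By Corollary~\ref{cor:bound} we may assume that $\dim V=M$.

\subsection{The linear forms of order $d$ at a good point}

Let $x$ be good. By Lemma~\ref{lem:osc} the map $V^*\to\cO_x/\fm_x^{d+1}$, $s\mapsto s/s_x$, is injective. Counting dimensions, we see that it is bijective, that $\dim U_x=n$, and that $\mathrm{Sym}^jU_x\cong\fm_x^j/\fm_x^{j+1}$ for $j\le d$. For $F\in\mathrm{Sym}^dU_x$, let $\sigma_x(F)\in V^*$ be the linear form that corresponds to $F\in\fm_x^d/\fm_x^{d+1}$.

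Write a $d$-curve through $x$ as a polynomial vector $\gamma(t)$ of degree at most $d$ with $\gamma(0)=x$, and let $v\in U_x^*$ be its velocity at $t=0$. Then $\sigma_x(F)(\gamma(t))=F(v)t^d$. By (C) this gives the following.

\begin{observ}\label{obs:ver}
For every $y\in X$ there are $c\in\K$ and $v\in U_x^*$ such that $\sigma_x(F)(y)=cF(v)$ for all $F\in\mathrm{Sym}^dU_x$.
\end{observ}

Let $\ell,u\in U_x$ and put $a_j=\sigma_x(\ell^{d-j}u^j)$. By Observation~\ref{obs:ver}, the quadratic forms $a_0a_{j+1}-a_1a_j$ vanish on $X$ for $0\leq j<d$. As $k\geq2$, they lie in $I$. Hence
\begin{equation}\label{eq:power}
\frac{\sigma_x(u^d)}{\sigma_x(\ell^d)}=\left(\frac{\sigma_x(\ell^{d-1}u)}{\sigma_x(\ell^d)}\right)^{d}
\qquad\text{on the open subscheme of $Y$ where }\sigma_x(\ell^d)\neq0.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $\gamma$ be a $d$-curve of $X$ on which $a_0$ is not identically zero, and let $z=\gamma^*(a_1/a_0)$. If $z$ is not constant, then it has degree one, and $\gamma^*a_0$ is a form of degree $d$ with a $d$-fold zero at the pole of $z$.
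\end{lemma}

\begin{proof}
By \eqref{eq:power}, $z^d=\gamma^*a_d/\gamma^*a_0$. The left side has degree $d\cdot\deg z$. The right side is a quotient of binary forms of degree at most $d$. So $\deg z=1$, both forms have degree $d$, and they have no common factor.
\end{proof}

\subsection{Constructing coordinates}

\begin{prop}\label{prop:coord}
There are linearly independent $s_0,\dots,s_n\in V^*$ with the following property. Let $\gamma$ be a $d$-curve of $X$ with $\gamma^*s_0\neq0$. Then each $\gamma^*(s_i/s_0)$ is constant or has degree one. In the second case $\gamma^*s_0$ is a form of degree $d$ with a $d$-fold zero at the pole.
\end{prop}

\begin{proof}
Choose a good point $x$, a non-zero $u\in U_x$, and a good point $y$ with $\sigma_x(u^d)(y)\neq0$. Let $v\in U_x^*$ correspond to $y$ as in Observation~\ref{obs:ver}. As $n\geq2$, there is a non-zero $\ell\in U_x$ with $\ell(v)=0$. Put $s_0=\sigma_x(\ell^d)$.

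The function $w=\sigma_x(u^{d-1}\ell)/\sigma_x(u^d)$ lies in $\fm_y$. By \eqref{eq:power}, with $\ell$ and $u$ interchanged, we have $s_0/\sigma_x(u^d)=w^d$ in $\cO_y$. Hence $s_0=c\,\sigma_y(\ell'^d)$, where $c\in\K^\times$ and $\ell'$ is the class of $w$ in $U_y$. In particular $\ell'\neq0$.

The spaces $A_x=\sigma_x(\ell^{d-1}U_x)$ and $A_y=\sigma_y(\ell'^{d-1}U_y)$ have dimension $n$ and contain $s_0$. We claim that they are distinct. Otherwise $\sigma_x(\ell^{d-1}u)=\sigma_y(\ell'^{d-1}u')$ for some $u'\in U_y$. Applying \eqref{eq:power} for $x$ and for $y$, we get $\sigma_x(u^d)=c^{1-d}\sigma_y(u'^d)$ at all points of $X$ where $s_0\neq0$. By Lemma~\ref{lem:domain} these two linear forms are equal. But the second vanishes at $y$ and the first does not.

Extend $s_0$ to a basis $s_0,\dots,s_{n-1}$ of $A_x$, and choose $s_n\in A_y\setminus A_x$. The stated property follows from Lemma~\ref{lem:linear}, applied to $x$ and to $y$.
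\end{proof}

\subsection{Identifying $X$ with a Veronese variety}

Choose a good point $o$ with $s_0(o)\neq0$, and put $z_i=s_i/s_0$ for $1\le i\le n$. After subtracting multiples of $s_0$ from the $s_i$, we may assume that $z_i(o)=0$. By Proposition~\ref{prop:coord}, a $d$-curve through $o$ is of one of two types.
\begin{itemize}
\item[(a)] All $z_i$ are zero on it.
\item[(b)] It has an affine coordinate $t$ over $\K$, with $o$ at $t=0$, such that $z_i=c_it$ for constants $c_i$, not all zero, and such that $s/s_0$ is a polynomial in $t$ of degree at most $d$ for every $s\in V^*$.
\end{itemize}

A linear combination of the $z_i$ that lies in $\fm_o^2$ is zero on the curves of both types. By (C) the same combination of the $s_i$ vanishes on $X$, so it is trivial. Hence $z_1,\dots,z_n$ give a basis of $U_o$, and the $M$ monomials $z^\alpha$ of degree at most $d$ give a basis of $\cO_o/\fm_o^{d+1}$. Let $(r_\alpha)$ be the basis of $V^*$ with
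\[
r_\alpha/s_0\equiv z^\alpha \pmod{\fm_o^{d+1}}.
\]

On a curve of either type, $r_\alpha/s_0-z^\alpha$ is a rational function of degree at most $d$ with a zero of order at least $d+1$. So it is zero. Thus, in the coordinates $r_\alpha$, every $d$-curve through $o$ lies in $\phi_{n,d}(\mP^n)$. It follows that $X=\phi_{n,d}(P)$ for some $P\subset\mP^n(\K)$.

The variety $\phi_{n,d}(\mP^n)$ is cut out by quadrics, so by Lemma~\ref{lem:domain} it contains every $d$-curve of $X$. Comparing degrees, a non-constant $d$-curve is the image of a linear parametrization of a line of $\mP^n$. By (C), $P$ is therefore a subspace. Since $X$ spans $\mP(V)$, we have $P=\mP^n(\K)$. This proves Main Result~\ref{main1}.\qed

\section{Proof of Main Result \ref{main2}}

Let $X$ satisfy (Q) and be $2\delta$-small, and assume that $\dim V\geq3\delta+3$. We use the notation of Section~\ref{sec:basic} with $d=2$ and $n=2\delta$.

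\subsection{The quadrics of $X$}

Let $y$ and $z$ be non-conjugate $\K$-points of a $\delta$-quadric $Q$. Then $Q$ spans $\K y\oplus B\oplus\K z$, where $B$ is the intersection of the tangent spaces of $Q$ at $y$ and $z$. The points of $Q$ that are not conjugate to $z$ are
\begin{equation}\label{eq:param}
y+b+\nu(b)z\qquad(b\in B),
\end{equation}
where $\nu$ is a non-degenerate quadratic form on the $\delta$-dimensional space $B$.

\begin{lemma}\label{lem:quadric}
For every $\delta$-quadric $Q$, the set $Q(\K)$ is $2$-connected, and a form of degree at most $k$ that vanishes on $Q(\K)$ vanishes on $Q$. In particular $X$ is $2$-connected, and the $\delta$-quadrics of $X$ lie in $Y$.
\end{lemma}

\begin{proof}
Conjugate points are joined by a line of $Q$. Non-conjugate points $y,z$ are joined by the conic $y+tb+t^2\nu(b)z$, for any $b$ with $\nu(b)\neq0$. Let $f$ have degree $j\le k$ and vanish on $Q(\K)$. As $f(z)=0$, the polynomial $f(y+b+\nu(b)z)$ has degree less than $2j\le|\K|$ in $b$. It vanishes at all $b\in B$, so it is zero.
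\end{proof}

A smooth quadric is not a cone. Hence a general line through a given point of its span meets it in a point other than the given one. This yields the following.

\begin{observ}\label{obs:proj}
Let $Q$ be a $\delta$-quadric with span $E$, and let $\pi$ be a linear map on $E$ which is neither zero nor injective. Then the projection of $Q$ is dense in $\mP(\pi(E))$.
\end{observ}

\subsection{Projecting from a tangent space}

\begin{prop}\label{prop:tang}
We have $\dim V=3\delta+3$. For every good point $x$ we have $\dim T_x=2\delta+1$, and the image of $X\setminus \mP(T_x)$ in $\mP(V/T_x)$ is the set of $\K$-points of a $\delta$-quadric.
\end{prop}

\begin{proof}
Let $\pi:V\to V/T_x$ be the projection, with $X'$ and $Y'$ as in Lemma~\ref{lem:good}. Note that $\dim V/T_x\geq\delta+2$.

Let $y\in X\setminus\mP(T_x)$, and let $Q$ be a $\delta$-quadric of $X$ through $x$ and $y$. Its tangent space at $x$ lies in $T_x$. So $x$ and $y$ are not conjugate, and all the points $y+b+\nu(b)x$ have the same image as $y$. If $\K=\F_q$, this gives $|X'|\le|X|/q^\delta$. If $\K$ is infinite, then $Y$ is irreducible by Lemma~\ref{lem:domain}, and the fibres of $\pi$ on $Y$ have dimension at least $\delta$ at a dense set of points. In both cases $X'$ is $\delta$-small.

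By Lemma~\ref{lem:good} there is $y_0\in X\setminus\mP(T_x)$ such that $w=\pi(y_0)$ satisfies $\dim T'_w\le\delta+1$. As $X'$ spans, there is $y_1\in X$ with $\pi(y_1)\notin T'_w$. Let $Q$ be a $\delta$-quadric of $X$ through $y_0$ and $y_1$, with span $E$. By Lemma~\ref{lem:quadric}, its projection lies in $Y'$.

If $\pi$ were not injective on $E$, then $\mP(\pi(E))\subset Y'$ by Observation~\ref{obs:proj}. This would give $\pi(y_1)\in T'_w$. So $\pi(Q)$ is a $\delta$-quadric. The local ring of $Y'$ at $w$ has embedding dimension at most $\delta$, and it surjects onto that of $\pi(Q)$, which is regular of dimension $\delta$. Hence $Y'$ and $\pi(Q)$ coincide near $w$.

Every $2$-curve through $y_0$ therefore projects into $\pi(Q)$, and so $X'=\pi(Q)(\K)$. Thus $\dim V/T_x=\delta+2$. Together with $\dim T_x\le2\delta+1$ and $\dim V\geq3\delta+3$, this proves the claims.
\end{proof}

For good $x$, let $\omega_x$ be a quadratic form that defines this quadric, regarded as a form on $V$. It vanishes on $X$, so it lies in $I$.

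\subsection{The quadrics through a good point}

Fix a good point $x$ and a good point $y\notin T_x$. By Proposition~\ref{prop:tang} there is a point of $X$ that is not conjugate to $y$ for $\omega_x$. Let $Q_0$ be a $\delta$-quadric of $X$ through this point and $y$, and let $E$ be its span. The form $\omega_x$ vanishes on $Q_0$, but not on $E$. By Observation~\ref{obs:proj} we get $V=T_x\oplus E$. The restriction $\omega$ of $\omega_x$ to $E$ defines $Q_0$. We write $\<\cdot,\cdot\>$ for its polar form.

Let $\Omega$ be the set of $\K$-points of $Q_0$ that are not conjugate to $y$. For each $z\in\Omega$, choose a $\delta$-quadric $Q_z$ of $X$ through $x$ and $z$. Since $z\notin T_x$, we can parametrize it as in \eqref{eq:param} by
\[
x+b+\nu_z(b)z\qquad(b\in B_z),\qquad\text{where } B_z\subset T_x\cap T_z .
\]

Let $s$ be a linear form with $s(x)=1$ and $s(E)=0$, and put $T=T_x\cap\ker s$. Then $V=\K x\oplus T\oplus E$. Let $\tau$ and $\varepsilon$ be the projections onto $T$ and $E$. The coordinates of $\tau/s$ generate $\fm_x$, and those of $\varepsilon/s$ lie in $\fm_x^2$. So in the completion of $\cO_x$ we can write
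\begin{equation}\label{eq:series}
\varepsilon/s=\sum_{j\geq2}F_j(\tau/s),
\end{equation}
where $F_j:T\to E$ is a homogeneous polynomial map of degree $j$. Restricting \eqref{eq:series} to $Q_z$ and comparing the terms of degree two gives
\begin{equation}\label{eq:second}
F_2(\tau(b))=\nu_z(b)z\qquad(b\in B_z).
\end{equation}

\begin{lemma}\label{lem:dense}
No non-zero polynomial of degree at most $4$ on $T$ vanishes on $\bigcup_{z\in\Omega}\tau(B_z)$. If $\K=\F_q$, then $q\geq24$.
\end{lemma}

\begin{proof}
The map $\tau$ is injective on $B_z$. By \eqref{eq:second}, the vector $\tau(b)$ determines $z$ whenever $\nu_z(b)\neq0$.

Let $\K$ be infinite. Some component of the closure of the union contains $\tau(B_z)$ for a set of points $z$ that is dense in $Q_0$. Then $F_2$ maps this component dominantly to $Q_0$, with fibres of dimension at least $\delta$. So it has dimension $2\delta$ and equals $T$.

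Let $\K=\F_q$. Recall that a non-zero polynomial of degree $j$ in $m$ variables has at most $jq^{m-1}$ zeros. Since $|\Omega|=q^\delta$, there are at least $(1-2/q)q^{2\delta}$ pairs $(z,b)$ with $\nu_z(b)\neq0$. They give distinct vectors $\tau(b)$ and distinct points of $X$. As $X$ is $2\delta$-small and $q\geq4$, we obtain $q\geq2^{2\delta}(2\delta+1)!\geq24$. Hence the union has more than $4q^{2\delta-1}$ elements.
\end{proof}

\begin{lemma}\label{lem:hyperplane}
We can choose $s$ so that it vanishes on $B_z$ for all $z\in\Omega$.
\end{lemma}

\begin{proof}
The space $T_y$ contains the tangent hyperplane of $Q_0$ at $y$. It does not contain $E$, because the differential of $\omega_x\in I$ at $y$ does not vanish on $E$. So $E$ has one-dimensional image in $V/T_y$, and this image is spanned by the image of any $z\in\Omega$. It is isotropic for $\omega_y$.

Hence the differentials of $\omega_y$ at the points of $\Omega$ are non-zero multiples of a single linear form $s'\neq0$, and $s'(E)=0$. As $\omega_y\in I$, the form $s'$ vanishes on every $T_z$, and so on every $B_z$. If $s'(x)=0$, then $s'$ vanishes on every $\tau(B_z)$. By Lemma~\ref{lem:dense} it then vanishes on $T$, and so on $V$, which is false. Thus we may take $s=s'/s'(x)$.
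\end{proof}

We make this choice from now on, and write $F=F_2$. Then $B_z\subset T$, and on $Q_z$ equation \eqref{eq:series} reads $\nu_z(b)z=\sum_jF_j(b)$. So $F_3$ and $F_4$ vanish on every $B_z$, and they are zero by Lemma~\ref{lem:dense}.

The components of $s\,\varepsilon-F(\tau)$ are thus quadratic forms of order at least $5$ at $x$. By Lemma~\ref{lem:osc} they vanish on every $2$-curve through $x$. We conclude that
\begin{equation}\label{eq:graph}
X\text{ lies in the closure of the variety }\Gamma=\{x+b+F(b)\mid b\in T\}.
\end{equation}

\subsection{The composition algebra}

The quartic $\omega(F(b))$ vanishes on every $B_z$, so it is zero by Lemma~\ref{lem:dense}. Put $F(a,b)=F(a+b)-F(a)-F(b)$. Differentiating $\omega(F(a))=0$ gives
\begin{equation}\label{eq:polar}
\<F(a),F(a,b)\>=0\qquad(a,b\in T).
\end{equation}
For $a\in B_z$ we may divide this polynomial identity by $\nu_z(a)$. This gives
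\begin{equation}\label{eq:kernel}
\<z,F(a,b)\>=0\qquad(a\in B_z,\ b\in T).
\end{equation}

By \eqref{eq:param}, for every $z_1\in\Omega$ there is $z_2\in\Omega$ with $\<z_1,z_2\>\neq0$. For such a pair we write $B_i=B_{z_i}$ and $\nu_i=\nu_{z_i}$, and we write $\nu_2(\cdot,\cdot)$ for the polar form of $\nu_2$.

\begin{lemma}\label{lem:split}
We have $T=B_1\oplus B_2$. Moreover, if $b\in T$ and $\<y,F(b)\>\neq0$, then $x+b+F(b)\in X$.
\end{lemma}

\begin{proof}
Let $b\in B_1\cap B_2$. Then $F(b)\in\K z_1\cap\K z_2=0$, so $\nu_2(b)=0$. For $t\in B_2$, equation \eqref{eq:kernel} gives $0=\<z_1,F(b,t)\>=\nu_2(b,t)\<z_1,z_2\>$. As $\nu_2$ is non-degenerate, $b=0$. The first claim follows, since $\dim T=2\delta$.

Now let $\<y,F(b)\>\neq0$. Then $F(b)$ represents a point of $\Omega$, and we apply the first claim with this point as $z_1$. Write $b=b_1+b_2$ with $b_i\in B_i$. For $t\in B_2$, equations \eqref{eq:polar} and \eqref{eq:kernel} give
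\[
0=\<z_1,F(b,t)\>=\nu_2(b_2,t)\<z_1,z_2\>,\qquad
0=\<z_1,F(b)\>=\nu_2(b_2)\<z_1,z_2\>.
\]
So $b_2=0$, and $x+b+F(b)$ lies on $Q_{z_1}$.
\end{proof}

Fix a pair $z_1,z_2$ as above. Rescale these vectors so that $\nu_i(e_i)=1$ for some $e_i\in B_i$, and rescale $\omega$ so that $\<z_1,z_2\>=1$. Let $\A\subset E$ be the orthogonal complement of $z_1$ and $z_2$, and put $N=-\omega|_\A$. For $a\in B_1$ and $b\in B_2$ we have $F(a,b)\in\A$ by \eqref{eq:kernel}, and
\[
F(a+b)=\nu_1(a)z_1+\nu_2(b)z_2+F(a,b).
\]
The identity $\omega(F(a+b))=0$ now reads $N(F(a,b))=\nu_1(a)\nu_2(b)$.

We turn this into an algebra by Kaplansky's device \cite{Kaplansky}. The maps $F(\cdot,e_2):B_1\to\A$ and $F(e_1,\cdot):B_2\to\A$ preserve the quadratic forms. They are injective because $\nu_1$ and $\nu_2$ are non-degenerate, and so they are bijective. We use them to identify $B_1$ and $B_2$ with $\A$. Then $ab=F(a,b)$ is a product on $\A$ with identity $F(e_1,e_2)$, and $N(ab)=N(a)N(b)$.

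By the theorem of Hurwitz, in the form proved in \cite{Kaplansky}, $\A$ is either a composition algebra or a purely inseparable extension of $\K$ in characteristic $2$ with $N(a)=a^2$. In the second case the polar form of $N$ is zero, so non-degeneracy forces $\A=\K$. Hence $\A$ is a composition algebra and $\delta\in\{1,2,4,8\}$.

\subsection{Identifying $X$ with a Severi variety}

After replacing $a$ by $\bar a$, the variety $\Gamma$ is the one in (S1). Put $\cS=\cS(\A)(\K)$. By \eqref{eq:graph} we have $X\subset\cS$. Let $f$ be the quadratic form $s\cdot\<y,\varepsilon\>$ on $V$. By Lemma~\ref{lem:split}, $X$ contains every point of $\cS$ at which $f\neq0$. Such points exist, for instance on any $Q_z$.

Let $p\in\cS$, and choose $u\in\cS$ with $f(u)\neq0$. By (S2), some $\xi\in\Xi$ contains $p$ and $u$. Let $\Sigma$ be its quadric, and take a smooth conic through $u$ in $\Sigma$ as in Lemma~\ref{lem:quadric}. The form $f$ has at most four zeros on this conic, and $|\K|\geq24$. So the conic has a $\K$-point $u'\neq u$ with $f(u')\neq0$.

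The points $u$ and $u'$ lie in $X$ and are not conjugate on $\Sigma$. Let $w$ be a third $\K$-point on the line through them. Then $w\in\xi\setminus\cS$. Let $Q$ be a $\delta$-quadric of $X$ through $u$ and $u'$. On $Q$, the point $u$ is not conjugate to $w$.

Let $v\in Q(\K)$ be any point not conjugate to $w$. The line through $v$ and $w$ meets $Q$ in a second $\K$-point $v'$. A member of $\Xi$ that contains $v$ and $v'$ also contains $w$, so it equals $\xi$ by (S2). Hence $v\in\xi$.

By Lemmas~\ref{lem:domain} and~\ref{lem:quadric}, applied to $Q(\K)$, these points $v$ span the same space as $Q$. So $Q$ spans $\xi$ and $Q(\K)\subset\xi\cap\cS=\Sigma(\K)$. By Lemma~\ref{lem:quadric} we get $Q=\Sigma$, and therefore $p\in X$. Thus $X=\cS$, which proves Main Result~\ref{main2}.\qed

\end{document}
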